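\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\tr}{trunk}
\DeclareMathOperator{\mr}{mr}

\begin{document}

\title{Width of a knot under mutation and degree one maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Gabai width is not invariant under mutation, and that it is not monotone under degree one maps from links to knots. Both failures are by a definite factor. We also show that monotonicity of bridge number under degree one maps between knots is equivalent to the meridional rank conjecture of Cappell and Shaneson.
\end{abstract}

\maketitle

{\bf Keywords}: Width, Mutation, Degree one map, Bridge number, Meridional rank.

AMS Classification (2020): 57K10, 57K30

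\section{Introduction}

The width $w(K)$ of a knot, defined by Gabai \cite{Ga}, is hard to compute, and much of what is known about it consists of comparisons between related knots. Let $K$ be a satellite knot with pattern $\hat K$, companion $J$ and winding number $n$. Scharlemann and Schultens \cite{SS} prove that $w(K)\geqslant w(\hat K)$, and Guo and Li \cite{GL} prove that $w(K)\geqslant n^2w(J)$. The exterior of $K$ maps with degree one onto that of $\hat K$, and also onto that of $J$ when $n=1$. So both theorems support the expectation that a degree one map leads to a simpler knot (see \cite{BBRW}). They also show that width respects decompositions along tori. Spheres are more delicate: Blair and Tomova \cite{BT} show that width is not additive under connected sum.

Two questions remain. Does width depend on how the two sides of a Conway sphere are glued, that is, can mutation change it? And are the inequalities above instances of a general monotonicity under degree one maps? One family of knots addresses both.

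\begin{thm}\label{main}
There are infinitely many prime knots $J$ with the following properties.
\begin{enumerate}
\item A single mutation turns $J$ into a knot $J'$ with $w(J)>1.03\,w(J')$.
\item There is a two-component link $L$ with a degree one map $(S^3,L)\to(S^3,J)$ and $w(J)>1.03\,w(L)$.
\end{enumerate}
The differences $w(J)-w(J')$ and $w(J)-w(L)$ can be arbitrarily large.
\end{thm}

For the bridge number $b$, monotonicity is tied to the meridional rank $\mr(J)$, the least number of meridians that generate the knot group. Cappell and Shaneson asked whether $\mr(J)=b(J)$ for every knot; see \cite{BJW,GGLW} for known cases. A positive answer implies that $b$ is monotone, as used in \cite{BJW}. We prove the converse.

\begin{thm}\label{second}
The equality $\mr(J)=b(J)$ holds for all knots if and only if $b(K)\geqslant b(J)$ for every degree one map $(S^3,K)\to(S^3,J)$ between knots.
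\end{thm}

We do not decide the conjecture itself, and we do not know whether $L$ in Theorem \ref{main} can be taken to be a knot.

Our knots contain three long tangles. One of them must be swept while four strands of another wait alongside, as in the compressible thin levels of Blair and Zupan \cite{BZ}. Two strands can be saved by tubing along an arc of the knot, a device familiar from \cite{ST,BT,TT}. We make every available arc run through a companion torus, where the satellite inequality makes the tube expensive. Mutation frees one arc, and a degree one map can imitate the tube without paying for it.

Section 2 collects definitions and known results. In section 3 we construct $J$ and describe the spheres that meet it in at most six points. In section 4 we estimate the three widths, and section 5 treats bridge number.

\section{Preliminaries}

Let $h:S^3\to\mathbb R$ be the standard height function.

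\begin{definition}
A \emph{position} of a link is a representative $k$ that misses the two critical points of $h$ and on which $h$ is Morse with distinct critical values. Choose one level sphere between each two consecutive critical values, and count its intersections with $k$. The sum of these numbers is $w(k)$ and their maximum is $\tr(k)$. The \emph{width} and the \emph{trunk} of the link are the minima over all positions.
\end{definition}

For a local maximum $x$ of $k$, let $\ell(x)$ be the number of points of $k$ on a level just below $x$. For each even $\ell$, the intersection number steps from $\ell-2$ to $\ell$ as often as from $\ell$ to $\ell-2$. Each chosen level is adjacent to two steps, so
\begin{equation}\label{formula}
w(k)=\sum_{x\text{ maximum}}(2\ell(x)-2).
\end{equation}

The first part of the next lemma is proved in \cite{KWL} with the Reeb graph of \cite{GL}. The second part is in \cite{Oz}.

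\begin{lem}\label{trunk}
If $K$ is a satellite knot with companion $J$ and winding number $n$, then $\tr(K)\geqslant n\tr(J)$. The torus knot $T(q,q+1)$ has trunk $2q$.
\end{lem}

A \emph{tangle} is a punctured 3-sphere together with disjoint properly embedded arcs, called strings. A tilde denotes the double cover branched over the strings or over the knot. A \emph{Conway sphere} meets the knot transversally in four points, and it is \emph{essential} if its preimage is an incompressible torus. A \emph{mutation} reglues one side of a Conway sphere by a half-turn that permutes the four points in two pairs.

We use the following special case of the main theorem of \cite{Ka}.

\begin{lem}\label{kawauchi}
Mark four points on each boundary component of a punctured 3-sphere, and pair the marked points arbitrarily. There is a tangle whose strings join the paired points and whose double branched cover has a finite volume hyperbolic interior.
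\end{lem}

We also need \cite[Theorem 5.1]{Ag}.

\begin{lem}\label{agol}
Fix disjoint embedded horocusps in a finite volume hyperbolic 3-manifold. The boundary slopes of an essential surface $Q$ have total length at most $6|\chi(Q)|$ on the cusp tori.
\end{lem}

\begin{definition}
A \emph{degree one map} $(S^3,L)\to(S^3,J)$ is a degree one self-map of $S^3$ that takes the exterior of $L$ to the exterior of $J$, and takes each meridian disk of a tubular neighborhood of $L$ homeomorphically onto a meridian disk of $J$.
\end{definition}

We build such maps from colorings by the knot quandle \cite{Jo}. The weight below is the cocycle of \cite{Ei}. Let $J$ be a nontrivial oriented knot with group $\pi$, meridian $\mu$ and longitude $\lambda$, and let $P=\langle\mu,\lambda\rangle\cong\mathbb Z^2$.

\begin{definition}
A \emph{color} is a coset $Pg$, and its \emph{meridian} is $g^{-1}\mu g$. A \emph{coloring} of an oriented link diagram assigns colors to the arcs by the following rule: when a strand of color $x$ passes under an arc with meridian $y$ at a crossing of sign $\varepsilon$, its color becomes $x'=xy^{\varepsilon}$. We say that the strand \emph{reads} $y^\varepsilon$.

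Fix a representative $s(x)\in\pi$ of each color. The \emph{weight} of the crossing is the exponent of $\lambda$ in $s(x)y^{\varepsilon}s(x')^{-1}\in P$.
\end{definition}

Suppose a component starts with color $Pg$ and reads the word $z$ in one circuit. The weights of its undercrossings add up to the exponent of $\lambda$ in $gzg^{-1}\in P$. In particular, every diagram of $J$ has a coloring of total weight $1$ whose meridians are the Wirtinger generators. We call it the \emph{standard} coloring.

\begin{lem}\label{color}
If a diagram of $L$ has a coloring of total weight $1$, then there is a degree one map $(S^3,L)\to(S^3,J)$.
\end{lem}

\begin{proof}
The meridians of the colors satisfy the Wirtinger relations, so they define a homomorphism from the group of $L$ to $\pi$. Up to a common conjugation, it sends the meridian and longitude of the $i$th component to $\mu$ and $\lambda^{d_i}\mu^{e_i}$, where $\sum d_i=1$. Map the neighborhood $S^1\times D^2$ of this component to the neighborhood of $J$ by $(z,y)\mapsto(z^{d_i},z^{e_i}y)$. The exterior of $J$ is aspherical, so the boundary maps extend to a map of exteriors. Counting preimages of a point inside the neighborhood of $J$ shows that the degree is $\sum d_i$.
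\end{proof}

\section{A balanced sphere contains a long tube}

Fix an integer $q\geqslant2$ and an even integer $N\geqslant6$. We first describe the tangles from which $J$ is assembled.

Let $Y$ be the pretzel tangle formed by $N$ columns of three half twists, placed side by side. Both strings pass through every column. A \emph{block} of $Y$ is the subtangle formed by some consecutive columns. The manifold $\tilde Y$ is Seifert fibered over a disk with $N$ exceptional fibers of order $3$, and the slope of the fibers on its boundary does not depend on $N$.

To draw $Y$, turn it so that the columns are stacked one above another, and bend the two lower ends up along the left side. Each column needs one minimum followed by one maximum. In the resulting diagram all four ends are at the top, there are $N$ maxima, each with $\ell=6$, and the leftmost strand runs from the lowest minimum to the top without crossings.

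Let $U$ be a ball containing a tube knotted as $T(q,q+1)$, with two parallel strings running along the tube. To draw $U$, cut a $q$-bridge plat open at a maximum and take two parallel copies. All four ends are at the top, all minima lie below all maxima, and the widest level has $4q$ points. The manifold $\tilde U$ consists of two torus knot exteriors joined along meridional annuli by a product. It is therefore the exterior of a nontrivial knot.

By Lemma \ref{kawauchi}, choose a tangle $Z$ in $S^2\times I$, with $\tilde Z$ hyperbolic, so that $\Theta=U\cup Z$ is a ball with exactly two strings of the following kind. The \emph{heavy} string passes through the tube twice in the same direction. The \emph{light} string stays in $Z$.

Take three copies $Y_1,Y_2,Y_3$ of $Y$ and six copies $\Theta_j=U_j\cup Z_j$ of $\Theta$. By Lemma \ref{kawauchi} again, join these nine balls by a tangle $X$, with $\tilde X$ hyperbolic, to form an oriented knot $J$ such that:
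\begin{itemize}
\item $J$ visits $Y_1,Y_2,Y_3,Y_1,Y_2,Y_3$ in this cyclic order, and the arcs that follow these visits are $a_1,\dots,a_6$;
\item $a_j$ contains the heavy string of $\Theta_j$, and all light strings lie on $a_2$;
\item $a_1$ runs from the rightmost end $u$ of $Y_1$ to the leftmost end $v$ of $Y_2$.
\end{itemize}
Fix disjoint horocusps in $\tilde X$. Pure braids on $\partial Y_i$ move the fiber slope of $\tilde Y_i$ to infinitely many slopes without affecting these conditions. So we can also arrange that
\begin{itemize}
\item the fiber slope of each $\tilde Y_i$ has length greater than $12$ in $\tilde X$.
\end{itemize}
The tangles $X$ and $Z$ and all gluing maps are chosen once, independently of $q$ and $N$.

Let $\Sigma$ be the double branched cover of $J$. It is a union of irreducible manifolds along incompressible tori. Hence it is irreducible and $J$ is prime.

All homology below has coefficients in $\mathbb F_3$, and all isotopies in $S^3$ preserve $J$. For a ball $B$ whose boundary meets $J$ transversally in a nonempty set, put $\rho(B)=\dim H_2(\tilde B)$. Put
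$$R=\dim H_2(\Sigma),\qquad d=\rho(\Theta),\qquad m=R-2N+2.$$

\begin{lem}\label{homology}
(i) If $B_1,\dots,B_s$ are disjoint balls in $B$, then $\sum\rho(B_i)\leqslant\rho(B)$.

(ii) If a sphere meets $J$ in $2g+2$ points and has sides $B,B'$, then
$$R-2g\leqslant\rho(B)+\rho(B')\leqslant R.$$

(iii) $\rho(Y)=N-1$ and $R\geqslant 3(N-1)+6d$. In particular, $m\geqslant N-1+6d$.
\end{lem}

\begin{proof}
If a compact submanifold $A\subset\Sigma$ has connected complement, then $H_3(\Sigma)\to H_3(\Sigma,A)$ is onto, so $H_2(A)$ injects into $H_2(\Sigma)$. This gives (i). For (ii), let $S$ be the sphere. Its preimage has genus $g$, and the Mayer--Vietoris sequence gives an exact sequence
$$0\to H_2(\tilde B)\oplus H_2(\tilde B')\to H_2(\Sigma)\to H_1(\tilde S).$$
The group $H_1(\tilde Y)$ has generators $c_1,\dots,c_N,f$ and relations $3c_i\pm f=0$, so its dimension is $N$. Since $\chi(\tilde Y)=0$, we get $\rho(Y)=N-1$. The bound on $R$ follows by taking $A$ to be the preimage of the nine balls.
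\end{proof}

\begin{lem}\label{small}
A sphere meeting $J$ in two points bounds a ball with $\rho=0$, and so does an inessential Conway sphere. Disjoint essential Conway spheres can be isotoped simultaneously so that each lies in some $\Theta_j$ or bounds a block in some $Y_i$. In all these cases the sphere has a side with $\rho\leqslant m$.
\end{lem}

\begin{proof}
In the irreducible manifold $\Sigma$, a sphere bounds a ball, and a compressible torus bounds a solid torus or a knot exterior contained in a ball. All of these have $H_2=0$.

The statement on essential spheres is an instance of the characteristic splitting of Bonahon and Siebenmann \cite{BS}, applied to the orbifold with cone angle $\pi$ along $J$. The piece $X$ is hyperbolic, so it contains no essential Euclidean 2-orbifold, with or without boundary. Thus the spheres can be moved off $X$. In a Seifert fibered piece $Y_i$ they can be made vertical, and a vertical Conway sphere encloses consecutive columns (see also \cite{Oe}). The last assertion follows from Lemma \ref{homology}.
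\end{proof}

\begin{definition}
A sphere meeting $J$ transversally is \emph{balanced} if both of its sides have $\rho>m$.
\end{definition}

\begin{pro}\label{tube}
Let $S$ be a balanced sphere with $|S\cap J|\leqslant6$. Then $|S\cap J|=6$, and after an isotopy $S$ bounds a ball
$$B=B_1\cup N(\alpha)\cup B_2.$$
Here $B_1,B_2$ are blocks in two different tangles $Y_i$, the arc $\alpha$ is a component of $J-(B_1\cup B_2)$ joining them, and $N(\alpha)$ is a thin neighborhood of $\alpha$.
\end{pro}

\begin{proof}
By Lemma \ref{small}, $|S\cap J|=6$, so $\tilde S$ has genus two.

Suppose that $\tilde S$ is incompressible. Isotope it in $\Sigma$ to meet $\partial\tilde X$ minimally. If it meets $\partial\tilde X$, it is cut into essential surfaces, each with $-2\leqslant\chi\leqslant0$. A horizontal surface in $\tilde Y_i$ has $\chi\leqslant1-2N/3<-2$. Hence any curve of $\tilde S\cap\partial\tilde Y_i$ is a fiber, and this contradicts Lemma \ref{agol} for the adjacent surface in $\tilde X$. So $\tilde S$ misses each $\partial\tilde Y_i$. It does not lie in $\tilde Y_i$, where every closed incompressible surface is a torus. Therefore one side of $\tilde S$ contains two of the $\tilde Y_i$, and the other side has $\rho\leqslant R-2(N-1)=m$. This is a contradiction.

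So $\tilde S$ compresses. By the equivariant loop theorem \cite{MY}, it has a compressing disk that is invariant under the covering involution or disjoint from its image. If the disk contains an arc of fixed points, replace it by a parallel copy. It then projects to a disk $E$ in one side $B$ of $S$. Either $E$ misses $J$ and $\partial E$ divides the six points as $2+4$, or $E$ meets $J$ once and $\partial E$ divides them as $3+3$.

Removing a neighborhood of $E$ from $B$ leaves two balls $B_1,B_2$. The preimage of $E$ consists of disks, so
$$\rho(B_1)+\rho(B_2)=\rho(B)>m\geqslant N-1+6d.$$
The complement of $B_i$ contains the other side of $S$, so it has $\rho>m$. Thus $B_i$ is the side described in Lemma \ref{small}: it has $\rho=0$, or it lies in some $\Theta_j$, or it is a block. The displayed inequality forces both balls to be blocks, and by Lemma \ref{homology}(i) they lie in different $Y_i$. In particular $E$ meets $J$ once, and its neighborhood is a neighborhood of an arc $\alpha\subset J$ from $B_1$ to $B_2$.
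\end{proof}

\section{The inequalities}

We first show that a balanced level with six points forces a very wide level elsewhere.

\begin{lem}\label{wide}
If a position $k$ of $J$ has a balanced level sphere $S$ with $|S\cap k|=6$, then $\tr(k)\geqslant12q$.
\end{lem}

\begin{proof}
Identify $(S^3,k)$ with $(S^3,J)$ so that $S$ bounds the ball $B$ of Proposition \ref{tube}. A block meets each string of its tangle in one arc, so $J$ visits $B_1$ and $B_2$ alternately. Hence the three arcs $\beta_1,\beta_2,\beta_3$ of $J-B$ all join $B_1$ to $B_2$. Orient each of them from $B_1$ to $B_2$.

The arc $\alpha$ contains some $a_j$. Let $V$ be the union of the tube of $U_j$ and the complement of $U_j$. It is a solid torus with core $T(q,q+1)$, and it contains $J\cup B$. A cross-section $D$ of the tube is a meridian disk of $V$. It meets $\alpha$ twice with the same sign, and it misses the $\beta_i$.

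Choose three disjoint arcs in $S$ joining the end of $\beta_i$ to the start of $\beta_{i+1}$, with indices modulo $3$. Push them into $B$ so that each has one critical point. Together with the $\beta_i$ they form a knot $k^*\subset V$. Each new arc runs from $B_2$ to $B_1$ inside $B$, so it has the same algebraic intersection with $D$ as $\alpha$, oriented in that direction. Therefore $k^*$ has winding number $6$, and Lemma \ref{trunk} gives $\tr(k^*)\geqslant12q$. Levels in $B$ meet $k^*$ at most six times, and outside $B$ the knots $k^*$ and $k$ coincide.
\end{proof}

Next we use the handle decomposition that a position induces on $\Sigma$ (compare \cite{HS}).

\begin{lem}\label{lower}
$w(J)\geqslant34N+\min\{4N,\ 72q^2-84q\}-88$.
\end{lem}

\begin{proof}
Let $k$ be a position of $J$, and follow the value of $\rho$ on the ball below a rising level. Passing a minimum of $k$ adds a 1-handle to the preimage of this ball and does not change $\rho$. Passing a maximum adds a 2-handle and increases $\rho$ by $0$ or $1$. The value is $0$ just above the lowest minimum and $R$ just below the highest maximum. So for $1\leqslant i\leqslant R-1$ there are distinct maxima $x_i$ at which $\rho$ rises from $i-1$ to $i$. Let $S_i$ be a level just above $x_i$. It meets $k$ in $\ell(x_i)-2$ points.

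A sphere meeting $J$ twice has sides with $\rho=0$ and $\rho=R$. Hence $\ell(x_i)\geqslant6$, and $x_i$ contributes at least $10$ to \eqref{formula}.

Call $i$ \emph{central} if $m<i<R-m-4$. The number of central indices is at least $R-2m-5=4N-R-9$. If $i$ is central and $|S_i\cap k|\leqslant6$, then $S_i$ is balanced by Lemma \ref{homology}(ii). By Proposition \ref{tube}, every central index has $\ell(x_i)\geqslant8$, so that $x_i$ contributes at least $14$.

Suppose first that $\ell(x_i)\geqslant10$ for all central $i$. These maxima then contribute at least $18$ each. Since $R\geqslant3N-3$,
$$w(k)\geqslant10(R-1)+8(4N-R-9)=2R+32N-82\geqslant38N-88.$$

Otherwise some $S_i$ is balanced and has six points. By Lemma \ref{wide}, each of the numbers $10,12,\dots,12q$ equals $\ell(x)$ for some maximum $x$. Split each term of \eqref{formula} as
$$2\ell-2=\min\{2\ell-2,14\}+\max\{2\ell-16,0\}.$$
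The first summands add up to at least
$$10(R-1)+4(4N-R-9)=6R+16N-46\geqslant34N-64.$$
The second summands add up to at least $\sum_{j=1}^{6q-4}4j\geqslant72q^2-84q$.
\end{proof}

In the next two lemmas, the constants in $O(1)$ and $O(q)$ depend only on $X$, $Z$ and the gluing maps.

One of the three half-turns of $\partial\Theta_1$ exchanges the initial points of the heavy and light strings, and hence also their final points. Let $J'$ be the corresponding mutant of $J$.

\begin{lem}\label{mutant}
$w(J')\leqslant34N+48q^2+O(q)$.
\end{lem}

\begin{proof}
In $J'$, the arc $a$ from $u$ to $v$ uses the light string of $\Theta_1$, so it misses every $U_j$. Thus $W=Y_1\cup N(a)\cup Y_2$ is a ball disjoint from $Y_3$ and the $U_j$. The tangle outside these eight balls does not depend on $q$ or $N$.

To draw $W$, place $Y_2$ to the right of $Y_1$ and above all critical points of $Y_1$, and extend the ends of $Y_1$ vertically. Join the adjacent ends $u$ and $v$ by a cap. Slide the cap down between them until it is just above the lowest minimum of $Y_2$. The $N$ maxima of $Y_1$ have $\ell=6$, and the $N$ maxima of $Y_2$ now have $\ell=6+4-2=8$.

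Any two orientation-preserving embeddings of a finite disjoint union of balls in $S^3$ are isotopic. So we may place $W,U_1,\dots,U_6$ from left to right, each above all critical points of the previous one, and extend their ends vertically to a common level. Place $Y_3$ upside down at the top. The rest of the knot forms a diagram in between, with $O(1)$ critical points and crossings.

In \eqref{formula}, the tangles $Y_1,Y_2,Y_3$ contribute $10N+14N+10N+O(1)$. Each $U_j$ has $O(1)$ strands beside it, so it contributes at most
$$\sum_{i=1}^{2q}\bigl(4i+O(1)\bigr)=8q^2+O(q).$$
The remaining maxima contribute $O(1)$.
\end{proof}

\begin{lem}\label{link}
There is a two-component link $L$ with a degree one map $(S^3,L)\to(S^3,J)$ and $w(L)\leqslant34N+48q^2+O(q)$.
\end{lem}

\begin{proof}
Draw $J$ as in the previous proof, but with $Y_1$ and $Y_2$ as separate balls. From bottom to top we see $Y_1,Y_2,U_1,\dots,U_6$, a middle diagram of size $O(1)$, and $Y_3$. Give this diagram the standard coloring. Let $g\in\pi$ be the word read along $a_1$. If $u$ has color $x$, then $v$ has color $xg$.

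From each arc of the middle diagram, pull a finger over all other strands to the far right, and then down to a height between $Y_2$ and $U_1$. The finger keeps the color of its arc. Let $\Lambda$ be a widest level of $U_1$. The meridians of $U_1$ at this level generate those of all arcs of $U_1$. Since all crossings of $a_1$ in the original diagram lie in $U_1$ or in the middle diagram, $g$ is a word in the meridians of the strands of $U_1$ and of the fingers at the level $\Lambda$.

We now make two changes.

First, multiply by $g^{-1}$ all colors on $Y_2$ and on its four outgoing strands below $\Lambda$. These strands cross no others there, so the coloring rule still holds below $\Lambda$. At $\Lambda$, insert a pure braid that restores the four colors, as follows. Move the four strands as a bundle to the right, past a strand with meridian $y$, and back. Let the bundle pass under that strand on exactly one of the two trips, and over at every other crossing. This multiplies the four colors by $y$ or $y^{-1}$, as we wish. The signed product of the four meridians is trivial, since they are the ends of a tangle in a ball. So any strand passing under the bundle reads the trivial word and keeps its color. Repeating this move, we multiply the four colors by $g$.

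Second, note that below $\Lambda$ the strands $u$ and $v$ are adjacent and oppositely oriented, and that both now have color $x$. Delete their segments from just above the lowest minimum of $Y_2$ to just above its highest maximum. Join the two lower ends by a cap and the two upper ends by a cup. The result is a colored diagram of a link $L$ with two components.

The component through the cup reads $g$ along $a_1$ and $g^{-1}$ down the inserted braid, so it has weight $0$. For the other component, write the word read by $J$, starting at $u$, as $g\,y_1r_1y_2r_2$, where $y_1,y_2$ are read in $Y_2$. The recoloring replaces $y_i$ by $gy_ig^{-1}$. So the component through the cap reads
$$(gy_1g^{-1})\,g\,r_1\,g^{-1}(gy_2g^{-1})\,g\,r_2=g\,y_1r_1y_2r_2,$$
starting with color $x$. It has weight $1$, and Lemma \ref{color} gives the map.

The inserted braid has no critical points, and the maxima of $Y_2$ now have $\ell=8$. The fingers add $O(1)$ critical points and $O(1)$ strands, all at heights between $Y_2$ and $Y_3$. So the count in Lemma \ref{mutant} applies.
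\end{proof}

\begin{thm}\label{final}
For $N=18q^2$,
$$w(J)\geqslant684q^2-O(q),\qquad \max\{w(J'),w(L)\}\leqslant660q^2+O(q).$$
\end{thm}

\begin{proof}
Substitute $N=18q^2$ in Lemmas \ref{lower}, \ref{mutant} and \ref{link}.
\end{proof}

Since $684/660>1.03$, Theorem \ref{main} follows by taking $q$ large.

\section{Bridge number and meridional rank}

In Lemma \ref{link}, a generating set carried by a few strands was used to recolor other strands. The same device lets us replace a maximum and a later minimum by two continuing strands.

\begin{thm}\label{plat}
For every nontrivial knot $J$ there is a knot $K$ with a degree one map $(S^3,K)\to(S^3,J)$ and
$$b(K)\leqslant\mr(J)+\tfrac12\tr(J).$$
\end{thm}

\begin{proof}
Let $r=\mr(J)$ and $2t=\tr(J)$. Choose colors $x_1,\dots,x_r$ whose meridians generate $\pi$. Choose a diagram $D$ of $J$, with the standard coloring, that has at most $2t$ points on each level. We build a colored plat on $2(r+t)$ strands from bottom to top.

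By a \emph{pair} we mean two adjacent strands with the same color and opposite orientations. We use three moves on a pair.
\begin{enumerate}
\item Carry it sideways over other strands.
\item Exchange its two strands by a crossing.
\item Carry it past a strand with meridian $y$ and back, passing under that strand on one trip and over at all other crossings. This multiplies its color by $y$ or $y^{-1}$, as we wish.
\end{enumerate}
These moves do not change the colors of other strands, and each has total weight $0$. Indeed, the two crossings of a pair with another strand have opposite weights, and a crossing of two strands of the same color gives the element $\mu^{\pm1}\in P$.

Start with $r+t$ minima. Color $r$ of the resulting pairs by $x_1,\dots,x_r$ and keep them at the left. Color the other $t$ pairs arbitrarily, and call them \emph{spare}. The group $\pi$ acts transitively on colors, so move (3) can give a spare pair any color.

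Now read $D$ upwards, keeping a copy of its current level to the right of the spare pairs. Copy each crossing of $D$. At a maximum of $D$, the two strands involved form a pair; instead of capping it, carry it to the spare pairs. Just below a minimum of $D$ there are at most $2t-2$ strands, so a spare pair is available. Give it the required color and orientation, and carry it into place. At the top of $D$, cap off all $r+t$ pairs. We obtain a link with $r+t$ maxima and a coloring of total weight $1$.

If this link is not a knot, choose a spare pair just below the caps, and a pair belonging to another component. Give the spare pair the color of the other pair. Carry it next to the other pair, so that the two neighboring strands have the same orientation, and insert a crossing between these strands. Then cap off the pairs as before. This joins the two components. It preserves the total weight, and the colors $x_1,\dots,x_r$ are still present below the caps. Repeat until the link is a knot $K$, and apply Lemma \ref{color}.
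\end{proof}

\begin{cor}\label{last}
If some knot $J$ has $\mr(J)<b(J)$, then there are degree one maps $(S^3,K_n)\to(S^3,J_n)$ between knots with $b(J_n)-b(K_n)\to\infty$.
\end{cor}

\begin{proof}
Let $J_n$ be the connected sum of $n$ copies of $J$. Schubert's formula \cite{Sc} gives $b(J_n)=n(b(J)-1)+1$. The group of $J_n$ is an amalgam over one meridian, so $\mr(J_n)\leqslant n(\mr(J)-1)+1$. Stacking the summands gives $\tr(J_n)\leqslant\tr(J)$. By Theorem \ref{plat}, there is a knot $K_n$ with a degree one map to $J_n$ and
$$b(J_n)-b(K_n)\geqslant n-\tfrac12\tr(J).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
A degree one map induces a surjection of knot groups that sends meridians to meridians. Hence $b(K)\geqslant\mr(K)\geqslant\mr(J)$, and the equality $\mr(J)=b(J)$ implies $b(K)\geqslant b(J)$. The converse follows from Corollary \ref{last}.
\end{proof}

\end{document}
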